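# Laguerre bounds on the incompatibility of sets of quantum measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

The incompatibility of a set of measurements limits the steering and nonlocality that it can generate. For more than two measurements with more than two outcomes, it has remained open how large this resource can be. Here, we bound the diamond-distance incompatibility and the generalized robustness of any $m$ measurements in dimension $d$ by the largest zero of a Laguerre polynomial. This strictly improves the best general analytical bound whenever $m,d\ge3$, and it reaches the value recently conjectured by Designolle and Farkas. We prove the same bound in arbitrary dimension for measurements with $n\ge600(m-1)$ outcomes, which identifies the most incompatible triples for infinitely many $n$. We also settle an open problem of Designolle and Farkas on norms of sums of projections. Finally, we show that the gap between the maximal incompatibility and one is asymptotically $(1/\sqrt m+1/\sqrt n)^2$.

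## 1 Introduction

Some quantum measurements cannot be performed jointly. This incompatibility is necessary for steering and Bell nonlocality [1]. Tendick, Kliesch, Kampermann, and Bruß [2] quantified it by the diamond distance $\mathrm I_\diamond$ to the jointly measurable sets, and showed that $\mathrm I_\diamond$ bounds the corresponding distances for steering and nonlocality. A universal bound on $\mathrm I_\diamond$ therefore limits all Bell-type experiments of a given size. For $m$ equally likely rank-1 projective measurements in dimension $d$, Theorem 3 of [2] gives

$$\mathrm I_\diamond\le\frac{(d-1)(m-1)}{(d+1)m}.\tag{1}$$

Stronger bounds follow from work on the generalized robustness $\eta$, since $\mathrm I_\diamond\le1-\eta$. The smallest value of $\eta$ is known for pairs [3, 4] and for dichotomic measurements [5, 6]. The best general analytical bound is due to Designolle [6],

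$$\eta\ge\frac{m+n-2+\sqrt{(m-1)(n-1)+1}}{mn},\tag{2}$$

where $n$ is either the number of outcomes or the dimension.

The work closest to ours is that of Designolle and Farkas [7]. They conjectured that the sum-of-squares lower bounds on $\eta$ from [6] converge to $\lambda_{m,n}/m$, where $\lambda_{m,n}$ is the largest zero of $(1-\partial_t/n)^mt^n$. They gave numerical evidence and constructed triples that attain this value. Using the method of [8], they also showed that any $m$ rank-1 projective measurements contain projections, one from each, whose sum has norm at least $\lambda_{m,n}$. For higher rank, they proved this when $m\le3$ or $n=2$ and left the general case open. As they point out, this norm bound does not imply a lower bound on $\eta$.

In this work, we prove the results listed in Table 1 by two methods. The first averages over a symmetry group inside the hyperbolicity cone of a sum of principal minors, an idea used for other problems in [9, 10]. The second turns the leave-one-out resolvent argument of random matrix theory [11] into an inequality valid for arbitrary measurements.

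| Setting | Result | Range |
|---|---|---|
| Dimension $d$ | $1-\mathrm I_\diamond\ge\eta\ge\lambda_{m,d}/m$ (Theorem 1) | all $m,d$ |
| $n$ projections of any rank per setting | some sum has norm $\ge\lambda_{m,n}$ (Theorem 2) | all $m,n$ |
| $n$ outcomes | $1-\mathrm I_\diamond\ge\eta\ge\lambda_{m,n}/m$ (Theorem 3) | $n\ge600(m-1)$ |
| Triples with $n$ outcomes | $\max\mathrm I_\diamond=1-\lambda_{3,n}/3$ (Corollary 2) | Hadamard orders $n\ge440$ |
| $n$ outcomes | $1-\sup\mathrm I_\diamond\sim(1/\sqrt m+1/\sqrt n)^2$ (Theorem 4) | $\max(m,n)\to\infty$ |

*Table 1: Overview of the results. The dimension is unrestricted in the last four rows.*

## 2 Incompatibility and its SDP formulation

An assemblage $\mathcal M=\{M_{a|x}\}$ consists of $m$ positive operator valued measures (POVMs) on a finite-dimensional Hilbert space, with settings $x\in[m]$ and outcomes $a\in[n]$. An assemblage $\mathcal F$ is jointly measurable (JM) if $F_{a|x}=\sum_{\vec a:\,a_x=a}G_{\vec a}$ for some POVM indexed by $\vec a\in[n]^m$. For setting probabilities $p(x)>0$, the incompatibility is [2]

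$$\mathrm I_\diamond(\mathcal M_{\mathbf p})=\min_{\mathcal F\in\mathrm{JM}}\sum_xp(x)\,\tfrac12\|\Lambda_{\mathcal M_x}-\Lambda_{\mathcal F_x}\|_\diamond,$$

where $\Lambda_{\mathcal M_x}(\rho)=\sum_a\mathrm{Tr}[M_{a|x}\rho]\,|a\rangle\langle a|$. The generalized robustness $\eta(\mathcal M)$ is the largest $\eta$ such that $F_{a|x}\ge\eta M_{a|x}$ for some JM assemblage $\mathcal F$.

We use two facts from [2]. First, the steerability $\mathrm S$ and the nonlocality $\mathrm N$ obtained from $\mathcal M_{\mathbf p}$ obey $\mathrm I_\diamond\ge\mathrm S\ge\mathrm N$. These are the weighted trace distances to the unsteerable and local sets. Second, for projective measurements on a maximally entangled state, the steering inequality with coefficients $M_{a|x}^T$ has quantum value one, which gives

$$\mathrm I_\diamond(\mathcal M_{\mathbf p})\ge\mathrm S\ge1-\max_{\vec a}\Big\|\sum_xp(x)M_{a_x|x}\Big\|_\infty.\tag{3}$$

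Earlier universal bounds were obtained by constructing joint measurements. We work with the dual semidefinite program (SDP) instead.

**Definition 1.** A *witness* $(L,Y)$ consists of operators $Y_{a|x}\ge0$ and $L$ such that $L>\sum_xY_{a_x|x}$ for all $\vec a$. Its *values* on $\mathcal M$ are $v_x=\sum_a\mathrm{Tr}[M_{a|x}Y_{a|x}]$.

**Lemma 1.** *With the infima taken over witnesses,*

$$1-\mathrm I_\diamond(\mathcal M_{\mathbf p})\ \ge\ \inf\{\mathrm{Tr}L:\mathbf v=\mathbf p\}\ \ge\ \inf\frac{\mathrm{Tr}L}{\sum_xv_x}\ =\ \eta(\mathcal M).$$

*Both infima may be restricted to positive definite $Y_{a|x}$.*

*Proof.* This is standard SDP duality, see [3] for the case of $\eta$. Maximize $\sum_xp(x)\eta_x$ over $\eta_x\ge0$ and JM assemblages with $F_{a|x}\ge\eta_xM_{a|x}$. At any feasible point, $\mathcal F_x$ is a mixture of $\mathcal M_x$, with weight $\eta_x$, and another POVM. Hence the optimum is at most $1-\mathrm I_\diamond$.

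With multipliers $Y_{a|x}$ for the inequalities and $L$ for $\sum_{\vec a}G_{\vec a}=\mathbb 1$, the dual minimizes $\mathrm{Tr}L$ subject to $Y_{a|x}\ge0$, $L\ge\sum_xY_{a_x|x}$, and $v_x\ge p(x)$. It is strictly feasible, so there is no duality gap. Requiring all $\eta_x$ to be equal gives $\eta(\mathcal M)$ and changes the last constraint to $\sum_xv_x\ge1$.

Adding $\epsilon\mathbb 1$ to every $Y_{a|x}$ and $(m+1)\epsilon\mathbb 1$ to $L$ makes the operator inequalities strict. Scaling down the $Y_{a|x}$ of each setting then gives $v_x=p(x)$. ∎

Our bounds involve a weighted version of the polynomial used in [7, 8].

**Definition 2.** For $\mathbf v\in\mathbb R_{\ge0}^m$, let $\lambda_n(\mathbf v)$ be the largest zero of

$$\mu_{\mathbf v,n}(t)=\prod_x\Big(1-\frac{v_x}n\partial_t\Big)t^n,$$

and let $\lambda_{m,n}=\lambda_n(1,\dots,1)$.

All zeros are real, and $\lambda_n$ is homogeneous of degree one. Comparing coefficients shows that $n\lambda_{m,n}$ is the largest zero of the Laguerre polynomial of degree $\min(m,n)$ and parameter $|m-n|$.

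**Lemma 2.** *The following statements hold.*

*(a) $\lambda_n(\mathbf v)\ge\frac{\lambda_{m,n}}m\sum_xv_x$.*

*(b) Let $v_x=1/(1+H_x)$ with $H_x>0$. If all denominators in the recursion*

$$b_\emptyset=0,\qquad b_J=\frac1n\sum_{x\in J}\frac{1+b_{J\setminus x}}{H_x-b_{J\setminus x}},\qquad J\subseteq[m],\tag{4}$$

*are positive, then $\lambda_n(\mathbf v)<1$.*

*(c) For $m\ge2$, we have $\lambda_{m,n}\le\big(1+\sqrt{(m-1)/n}\big)^2$ and $0\le\lambda_{m,n}-\lambda_{m-1,n}\le\frac{\lambda_{m,n}-1}{m-1}$.*

The proof uses only elementary properties of real-rooted polynomials and is given in Appendix A.

## 3 Bounds for a fixed dimension

We begin with arbitrary POVMs in a given dimension and arbitrary setting probabilities.

**Theorem 1.** *Any assemblage of $m$ POVMs in dimension $d$, with any number of outcomes, satisfies*

$$\mathrm I_\diamond(\mathcal M_{\mathbf p})\le1-\lambda_d(\mathbf p)\le1-\frac{\lambda_{m,d}}m,\qquad\eta(\mathcal M)\ge\frac{\lambda_{m,d}}m.$$

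We recall the facts needed for the proof. A real homogeneous polynomial $Q$ on Hermitian matrices is *hyperbolic* if $Q(\mathbb 1)>0$ and $t\mapsto Q(X+t\mathbb 1)$ has only real zeros for every $X$. Its cone is

$$\mathscr C(Q)=\{X:Q(X+t\mathbb 1)>0\text{ for all }t\ge0\}.$$

By Gårding's theorem [12], this cone is open and convex. Moreover, for $E\in\mathscr C(Q)$, the directional derivative $\partial_EQ$ is hyperbolic and its cone contains $\mathscr C(Q)$.

*Proof.* By Lemmas 1 and 2(a), it suffices to show $\mathrm{Tr}L\ge\lambda_d(\mathbf v)$ for every witness with $Y_{a|x}>0$. We place the witness in a convex cone that is invariant under unitaries, and then average over them.

Split the effects into nonzero rank-1 pieces and assign $Y_{a|x}$ to every piece of $M_{a|x}$. This gives a witness with the same values. We may therefore assume $M_{a|x}=|u_{a|x}\rangle\langle u_{a|x}|$, with $k_x\ge d$ outcomes for setting $x$.

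*The cone.* For a Hermitian matrix $X$ on $\mathbb C^d\oplus\bigoplus_x\mathbb C^{k_x}$, let $X[\vec a]$ be the principal submatrix that keeps $\mathbb C^d$ and the coordinate $a_x$ of each block $x$. Let $E_x$ project onto block $x$. Expanding $\det(X+\sum_xz_xE_x)$ in principal minors shows that

$$Q(X):=\sum_{\vec a}\det X[\vec a]=\prod_x\frac{\partial_{E_x}^{k_x-1}}{(k_x-1)!}\det X.\tag{5}$$

The right-hand side is invariant under conjugation by block-diagonal unitaries.

The determinant is hyperbolic, and its cone consists of the positive definite matrices. Replacing each $E_x$ by $E_x+\epsilon\mathbb 1$ in Eq. (5) thus gives a hyperbolic polynomial. Since $Q(\mathbb 1)=\prod_xk_x>0$, the zeros remain real as $\epsilon\to0$, and $Q$ is hyperbolic.

*The witness.* Define a Hermitian matrix $Z$ by the blocks

$$Z_{00}=L,\qquad Z_{0x}=\sum_aY_{a|x}|u_{a|x}\rangle\langle a|,\qquad Z_{xx}=\sum_a\langle u_{a|x}|Y_{a|x}|u_{a|x}\rangle\,|a\rangle\langle a|,$$

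and $Z_{xy}=0$ for distinct settings. The quadratic form of $Z[\vec a]$ at $(\psi,z_1,\dots,z_m)$ is

$$\langle\psi|\Big(L-\sum_xY_{a_x|x}\Big)|\psi\rangle+\sum_x\big\|Y_{a_x|x}^{1/2}(\psi+z_xu_{a_x|x})\big\|^2,$$

which is positive definite. Hence $Z\in\mathscr C(Q)$.

*The average.* The maps $V_x=\sum_a|a\rangle\langle u_{a|x}|$ are isometries, and $\mathrm{Tr}[Z_{0x}V_x]=\mathrm{Tr}Z_{xx}=v_x$. Conjugate $Z$ by

$$U\oplus\bigoplus_x\big(V_xUV_x^\dagger+\mathbb 1-V_xV_x^\dagger\big)$$

and average over Haar-distributed $U\in\mathrm U(d)$. By invariance and convexity, the result $\bar Z$ lies in $\mathscr C(Q)$. Its blocks obey

$$\bar Z_{00}=\frac{\mathrm{Tr}L}d\mathbb 1,\qquad\bar Z_{0x}=\frac{v_x}dV_x^\dagger,\qquad\mathrm{Tr}\bar Z_{xx}=v_x,\qquad\bar Z_{xy}=0.$$

After one more block-diagonal conjugation, each $V_x$ is the inclusion of the first $d$ coordinates.

Now expand $\det\bar Z[\vec a]$ by taking the Schur complement of $\bar Z_{00}$. Each set $J\subseteq[m]$ contributes a term proportional to the Gram determinant of the vectors $V_x^\dagger|a_x\rangle$, $x\in J$. This determinant is one if these $a_x$ are distinct and at most $d$, and zero otherwise. Summing over $\vec a$ gives

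$$\begin{aligned}0<Q(\bar Z)&=\sum_{|J|\le d}(-1)^{|J|}\frac{d!}{(d-|J|)!}\Big(\frac{\mathrm{Tr}L}d\Big)^{d-|J|}\prod_{x\in J}\frac{v_x^2}{d^2}\prod_{x\notin J}v_x\\&=d^{-d}\Big(\prod_xv_x\Big)\,\mu_{\mathbf v,d}(\mathrm{Tr}L).\end{aligned}$$

The same argument applies to $(L+s\mathbb 1,Y)$ for every $s\ge0$. Hence $\mu_{\mathbf v,d}$ has no zero in $[\mathrm{Tr}L,\infty)$. ∎

To compare with Eq. (2), recall that $d\lambda_{m,d}$ is the largest eigenvalue of the Jacobi matrix of the Laguerre polynomial. This tridiagonal matrix has size $\min(m,d)$, diagonal entries $m+d+1-2i$, and off-diagonal entries $\sqrt{(m-i)(d-i)}$. For $n=d$, the numerator in Eq. (2) is the largest eigenvalue of its leading $2\times2$ block. By the Perron–Frobenius theorem, Theorem 1 is strictly stronger whenever $m,d\ge3$. Table 2 gives examples.

| $(m,d)$ | Eq. (1) | From Eq. (2) | From the numerics of [7] | Theorem 1 |
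|---|---|---|---|---|
| $(3,3)$ | 0.3333 | 0.3071 | 0.3011 | 0.3011 |
| $(3,7)$ | 0.5000 | 0.4474 | 0.4344 | 0.4340 |
| $(5,5)$ | 0.5333 | 0.5151 | 0.4960 | 0.4944 |
| $(6,7)$ | 0.6250 | 0.6055 | 0.5991 | 0.5799 |

*Table 2: Upper bounds on $\mathrm I_\diamond$ for equally likely rank-1 projective measurements. The last two columns use the values tabulated in [7], which lists numerical bounds on $\eta$ and their gaps to $\lambda_{m,d}/m$.*

The resource hierarchy turns Theorem 1 into a dimension witness.

**Corollary 1.** *For a state of Schmidt number at most $d$, any measurements of Alice chosen with probabilities $\mathbf p$ give $\mathrm N\le\mathrm S\le1-\lambda_d(\mathbf p)$.*

*Proof.* Since $\mathrm S$ is convex, it suffices to consider pure states of Schmidt rank at most $d$. Compress Alice's POVMs to a $d$-dimensional space containing the support of her state, and use $\mathrm N\le\mathrm S\le\mathrm I_\diamond$. ∎

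## 4 Bounds for a fixed number of outcomes

We now fix $n$ and allow any dimension. Splitting the effects would increase the number of outcomes, so a different tool is needed. For a witness $(L,Y)$ and $J\subseteq[m]$, define the harmonic mean

$$K_J=\Big[\mathbb E_{\vec a}\Big(L-\sum_{x\in J}Y_{a_x|x}\Big)^{-1}\Big]^{-1},$$

where $\vec a$ is uniform on $[n]^m$. In particular, $K_\emptyset=L$.

**Lemma 3.** *For $x\in J$ and every $a$, we have $K_{J\setminus x}>Y_{a|x}$ and $K_J\le K_{J\setminus x}-\frac1n\sum_aY_{a|x}$. Moreover, every Hermitian $B$ satisfies*

$$\mathrm{Tr}[K_J^{-1}BLB]\ge\mathrm{Tr}B^2+\frac1n\sum_{x\in J}\Phi_{J,x}(B),\tag{6}$$

*where $\Phi_{J,x}(B)=\sum_a\mathrm{Tr}\big[(K_{J\setminus x}-Y_{a|x})^{-1}BY_{a|x}B\big]$.*

*Proof.* The harmonic mean $K$ of a random positive definite matrix $X$ obeys

$$\langle\psi|K|\psi\rangle=\min\{\mathbb E\langle\phi|X|\phi\rangle:\mathbb E\phi=\psi\},$$

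with minimizer $\phi=X^{-1}K\psi$. In particular, $K\le\mathbb EX$. If $Y\ge0$ is fixed and $X>Y$, the same $\phi$ and Jensen's inequality show that the harmonic mean of $X-Y$ is at most $K-Y$.

Let $R=(L-\sum_{x\in J}Y_{a_x|x})^{-1}$. Conditioning on $a_x=a$, we obtain $K_{J\setminus x}>Y_{a|x}$ and

$$\mathbb E[R\mid a_x=a]\ge(K_{J\setminus x}-Y_{a|x})^{-1}.\tag{7}$$

Averaging over $a$ and comparing the harmonic and arithmetic means gives the bound on $K_J$.

In an eigenbasis of $R$ with eigenvalues $r_i$, we have $\mathrm{Tr}[RBR^{-1}B]=\sum_{i,j}|B_{ij}|^2r_i/r_j\ge\mathrm{Tr}B^2$. This means

$$\mathrm{Tr}[RBLB]\ge\mathrm{Tr}B^2+\sum_{x\in J}\mathrm{Tr}[RBY_{a_x|x}B].$$

Taking expectations and using Eq. (7) gives Eq. (6). ∎

The choice $B=\mathbb 1$ already answers the question about sums of projections from [7].

**Theorem 2.** *Any $m$ projective measurements with $n$ outcomes, of arbitrary ranks, satisfy*

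$$T:=\max_{\vec a}\Big\|\sum_xM_{a_x|x}\Big\|_\infty\ge\lambda_{m,n}.$$

*Proof.* For $t>T$, consider the witness $L=t\mathbb 1$, $Y_{a|x}=M_{a|x}$. Let $d$ be the dimension and $g_J=\mathrm{Tr}K_J^{-1}/d$. Let $G_a$ be the compression of $K_{J\setminus x}^{-1}$ to the range of $M_{a|x}$. Lemma 3 gives $G_a<\mathbb 1$, and the Woodbury identity gives

$$\Phi_{J,x}(\mathbb 1)=\sum_a\mathrm{Tr}[G_a(\mathbb 1-G_a)^{-1}].$$

Together, the $G_a$ have $d$ eigenvalues with mean $g_{J\setminus x}<1$. Equation (6) and Jensen's inequality therefore yield

$$tg_J-1\ge\frac1n\sum_{x\in J}\frac{g_{J\setminus x}}{1-g_{J\setminus x}}.$$

Thus $tg_J-1$ obeys recursion (4) with $H_x=t-1$ and with "$\ge$" in place of equality. Each summand in Eq. (4) is increasing in $b_{J\setminus x}$, so induction gives $b_J\le tg_J-1<t-1$ for all $J\ne[m]$. By Lemma 2(b), $\lambda_{m,n}/t<1$. ∎

A bound on the incompatibility must cover all witnesses. We obtain it by adapting $B$ to the witness.

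**Theorem 3.** *Suppose $\lambda_{m,n}\le13/12$, which holds whenever $n\ge600(m-1)$. Then any assemblage of $m$ POVMs with $n$ outcomes, in any dimension and for any $\mathbf p$, satisfies*

$$1-\mathrm I_\diamond(\mathcal M_{\mathbf p})\ge\eta(\mathcal M)\ge\frac{\lambda_{m,n}}m.$$

*Proof.* We associate a quantum state with each setting of a witness. Lemma 3 then gives recursion (4) up to losses that depend on the Bures angles between these states. The same angles also lower the values $v_x$, and for $\lambda_{m,n}\le13/12$ this compensates for the losses. Appendix B contains the complete argument. The sufficient condition on $n$ follows from Lemma 2(c), since $(1+1/\sqrt{600})^2\le13/12$. ∎

## 5 Tightness of the bounds

Theorem 1 is tight for two mutually unbiased bases and for the three Pauli measurements, for every $\mathbf p$. In both cases, each operator $\sum_xp(x)M_{a_x|x}$ has characteristic polynomial $\mu_{\mathbf p,d}$, so Eq. (3) gives equality.

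For triples with more outcomes, we use the Hadamard–Clifford construction of [7]. Whenever a real Hadamard matrix of order $n$ exists, it provides three projective measurements with $n$ outcomes and $T=\lambda_{3,n}$. Here $\lambda_{3,n}-1$ is the positive zero of $h^3-3h/n-2/n^2$. This zero is at most $1/12$ exactly when $n^2-432n-3456\ge0$, that is, when $n\ge440$. Combining Theorem 3 with Eq. (3) gives the following.

**Corollary 2.** *Let $n\ge440$ be the order of a real Hadamard matrix, for instance $n=2^s$ with $s\ge9$. Among all equally likely triples of $n$-outcome POVMs in any dimension,*

$$\max\mathrm I_\diamond=\max\mathrm S=1-\min\eta=\frac23-\frac2{3\sqrt n}\cos\Big(\frac13\arccos\frac1{\sqrt n}\Big).$$

*The Hadamard–Clifford triples attain all three optima.*

We finally turn to general $m$ and $n$. Let $\chi(m,n)$ be the infimum of $\eta$, and let $\mathrm I_{\max}(m,n)$ be the supremum of $\mathrm I_\diamond$ for uniform $\mathbf p$. Both are taken over $m$ POVMs with $n$ outcomes in any finite dimension.

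**Theorem 4.** *For all $m,n\ge2$,*

$$\chi(m,n)\le1-\mathrm I_{\max}(m,n)\le\Big(\frac1{\sqrt m}+\frac1{\sqrt n}\Big)^2,$$

*and the ratio of the outer terms tends to one as $\max(m,n)\to\infty$.*

*Proof.* The first inequality follows from Lemma 1. For the second, we use random measurements and free probability, as was done for other incompatibility questions in [13].

Take $n$ orthogonal projections of rank $r$ in dimension $nr$, and rotate them by an independent Haar unitary for each setting. By strong asymptotic freeness [14], the norm of any fixed polynomial in these projections converges almost surely as $r\to\infty$. The limit is the norm of the same polynomial in the spectral projections $P_{a|x}$ of the generators of the free product $\mathbb Z_n^{*m}$, in its left regular representation.

Let $\Pi_x$ project onto the reduced words that begin with a nontrivial power of generator $x$. These projections are mutually orthogonal, and $(\mathbb 1-\Pi_x)P_{a|x}(\mathbb 1-\Pi_x)=(\mathbb 1-\Pi_x)/n$. For a unit vector $\psi$, this gives the standard estimate

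$$\sum_x\|P_{a_x|x}\psi\|^2\le\sum_x\big(\|\Pi_x\psi\|+n^{-1/2}\big)^2\le\big(1+\sqrt{m/n}\big)^2.$$

Equation (3) now yields the second inequality. The matching lower bound on $\chi$ follows from Lemma 3 with $B=K_J^{1/2}$ and is proved in Appendix C. ∎

For $m=n$, the optimal value is thus asymptotically $4/m$, whereas Eq. (2) gives $3/m$. By Eq. (3), the maximal steerability has the same asymptotics as $\mathrm I_{\max}$.

## 6 Conclusion and Outlook

We have shown that a Laguerre zero bounds the incompatibility of any set of measurements in a given dimension. The same bound holds in every dimension when the number of outcomes is large compared with the number of settings. It is attained by infinitely many triples, and we have determined the optimal value to leading order in all regimes.

Several questions remain open. For $m,n\ge3$ with $\lambda_{m,n}>13/12$, we have not proved the exact dimension-free bound $\eta\ge\lambda_{m,n}/m$, and we have not optimized the threshold $13/12$. Our proofs do not produce sum-of-squares certificates, so they do not show that the hierarchy of [6, 7] converges. It would also be useful to find explicit joint measurements that achieve our bounds. Finally, we do not claim that Theorem 1 is tight in fixed dimension beyond the cases of Section 5.

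## A Proof of Lemma 2

Here, we collect the properties of $\mu_{\mathbf v,n}$. If $g$ is monic and real-rooted and $c\ge0$, then $g-cg'$ is also monic and real-rooted. To the right of the largest zero of $g$, the ratio $g'/g$ decreases from $\infty$ to $0$. Hence the largest zero of $g-cg'$ is at least that of $g$.

(a) Fix two settings $x,y$ and let $g$ be the polynomial without their factors, so that

$$\mu_{\mathbf v,n}=g-\frac{v_x+v_y}ng'+\frac{v_xv_y}{n^2}g''.$$

For $t>\lambda_n(\mathbf v)$ we have $g''(t)\ge0$. Replacing $v_x$ and $v_y$ by their mean does not decrease their product, so the new polynomial is still positive at every such $t$. This step therefore does not increase $\lambda_n$. Repeatedly averaging the largest and smallest entries converges to the constant vector, and (a) follows by continuity and homogeneity.

(b) Let $\mu_J$ contain only the factors with $x\in J$. It is homogeneous of degree $n$ in $(t,\mathbf v)$, so Euler's identity gives

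$$t\mu_J'=n\mu_J+\sum_{x\in J}\frac{v_x}n\mu_{J\setminus x}'.\tag{8}$$

We show by induction that $\mu_J>0$ on $[1,\infty)$ and $\mu_J'(1)=n(1+b_J)\mu_J(1)$. Both hold for $J=\emptyset$. For $x\in J$, the induction hypothesis gives

$$\frac{\mu_J(1)}{\mu_{J\setminus x}(1)}=1-v_x(1+b_{J\setminus x})=v_x(H_x-b_{J\setminus x})>0.$$

The ratio $\mu_J/\mu_{J\setminus x}$ increases on $[1,\infty)$, which proves positivity. Inserting the last display into Eq. (8) gives the formula for $\mu_J'(1)$. The case $J=[m]$ proves (b).

(c) Put $c=\sqrt{(m-1)/n}$ and $H_x=2c+c^2$. Since $c^2(1+c)/(H_x-c)=c$, induction gives $b_J\le c<H_x$ for $|J|\le m-1$. Part (b) then gives $\lambda_{m,n}<(1+c)^2$.

Next, consider the real-rooted polynomial

$$P_m(t)=t^{m-n}\mu_{(1,\dots,1),n}(t)=\sum_{j=0}^m\binom mj\frac{n(n-1)\cdots(n-j+1)}{(-n)^j}\,t^{m-j}.$$

Its zeros sum to $m$, and $P_m'=mP_{m-1}$. Thus $z=\lambda_{m-1,n}$ is the largest critical point of $P_m$, and $z\le\lambda:=\lambda_{m,n}$. If $z<\lambda$, the other zeros $t_2,\dots,t_m$ lie below $z$. The Cauchy–Schwarz inequality then gives

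$$\frac1{\lambda-z}=\sum_{i\ge2}\frac1{z-t_i}\ge\frac{(m-1)^2}{(m-1)z-m+\lambda},$$

which rearranges to $\lambda-z\le(\lambda-1)/(m-1)$. ∎

## B Proof of Theorem 3

Here, we show that every witness with $Y_{a|x}>0$ and $\mathrm{Tr}L=1$ obeys $\sum_xv_x\le m/\lambda_{m,n}$. By Lemma 1, this proves the theorem.

We first fix notation that is also used in Appendix C. For a given setting, write the polar decomposition $M_{a|x}^{1/2}Y_{a|x}^{1/2}=U_a\Theta_a$, with $U_a$ unitary and $\Theta_a\ge0$. Define the block rows $\alpha=(Y_{a|x}^{1/2})_a$ and $C=(M_{a|x}^{1/2}U_a)_a$, and let $\Theta=\bigoplus_a\Theta_a$. With $\|\cdot\|_q$ denoting the Schatten norms,

$$CC^\dagger=\mathbb 1,\qquad\mathrm{Tr}[C^\dagger\alpha\Theta]=\|\Theta\|_2^2=v_x.\tag{9}$$

**Step 1: all values are large.** We use induction on $m$. For $m=1$, the claim follows from $Y_{a|1}<L$. Suppose that it holds for $m-1$ settings, but that $\sum_xv_x>m/\lambda_{m,n}$. Removing a setting leaves a witness, and $\lambda_{m-1,n}\le13/12$. By Lemma 2(c) and $\lambda_{m-1,n}\ge1$, every $x$ satisfies

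$$v_x>\frac m{\lambda_{m,n}}-\frac{m-1}{\lambda_{m-1,n}}\ge\frac{2-\lambda_{m,n}}{\lambda_{m,n}}\ge\frac{11}{13}.$$

Hence $H_x:=1/v_x-1$ lies in $(0,2/11)$. We will verify the hypothesis of Lemma 2(b). This gives $\lambda_n(\mathbf v)<1$, which contradicts Lemma 2(a).

**Step 2: one state per setting.** In the rest of this appendix, $K_J$ and $\Phi_{J,x}$ refer to the rescaled witness $(\mathbb 1,L^{-1/2}YL^{-1/2})$. In particular, $K_J\le\mathbb 1$. For setting $x$, let $\Gamma=L^{-1/2}\alpha$ have blocks $\gamma_a$, and put

$$\hat\Theta=\frac\Theta{\sqrt{v_x}},\qquad s_x=\|\Gamma\hat\Theta\|_2^2,\qquad\sigma_x=\frac{\Gamma\hat\Theta^2\Gamma^\dagger}{s_x}.$$

Then $\sigma_x$ is a state, and $s_x<1$ because $\|\gamma_a\|_\infty<1$.

The Bures angle $\mathrm A(\rho,\sigma)=\arccos\|\rho^{1/2}\sigma^{1/2}\|_1$ is a metric on states [15]. Equation (9) gives $\|L^{1/2}\Gamma\hat\Theta\|_1\ge\sqrt{v_x}$. Hence $v_x\le s_x$ and

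$$\mathrm A(L,\sigma_x)\le\theta_x:=\arccos\sqrt{v_x/s_x},\qquad\tan^2\theta_x\le H_x.$$

Let $\tau$ be any state, $B=\tau^{1/2}$, and $x\in J$. As in the analysis of the pretty good measurement [16], Hölder's inequality gives

$$\sqrt{s_x}\cos\mathrm A(\tau,\sigma_x)=\|B\Gamma\hat\Theta\|_1\le\|B^{1/2}\|_4\,\|B^{1/2}\Gamma\hat\Theta^{1/2}\|_2\,\|\hat\Theta^{1/2}\|_4=\mathrm{Tr}[B\Gamma\hat\Theta\Gamma^\dagger]^{1/2}.$$

By the Cauchy–Schwarz inequality,

$$\mathrm{Tr}[B\Gamma\hat\Theta\Gamma^\dagger]^2\le\Phi_{J,x}(B)\sum_a\mathrm{Tr}\big[\hat\Theta_a\gamma_a^\dagger(K_{J\setminus x}-\gamma_a\gamma_a^\dagger)\gamma_a\hat\Theta_a\big].$$

The last sum is positive by Lemma 3. It is at most $s_x\mathrm{Tr}[\sigma_xK_{J\setminus x}]-s_x^2$, because $\|\hat\Theta\|_2=1$ implies $\sum_a\|\gamma_a^\dagger\gamma_a\hat\Theta_a\|_2^2\ge s_x^2$.

For $y\notin J$, define

$$h_y=\frac1{s_y}-1,\qquad c_{J,y}=\frac1{\mathrm{Tr}[\sigma_yK_J]}-1.$$

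The two bounds on the sum show that $0\le c_{J,y}<h_y\le H_y$. Inserting the estimates into Eq. (6) gives

$$\mathrm{Tr}[\tau K_J^{-1}]\ge1+\frac1n\sum_{x\in J}\cos^4\!\mathrm A(\tau,\sigma_x)\,\frac{1+c_{J\setminus x,x}}{h_x-c_{J\setminus x,x}}.\tag{10}$$

**Step 3: a scalar recursion.** Fix $y\notin J$ and write $c=c_{J,y}$. Choose $\tau=K_J\sigma_yK_J/\mathrm{Tr}[\sigma_yK_J^2]$ and let $\omega=\mathrm A(\tau,\sigma_y)$. Then

$$\cos^2\omega=\frac{\mathrm{Tr}[\sigma_yK_J]^2}{\mathrm{Tr}[\sigma_yK_J^2]},\qquad\mathrm{Tr}[\tau K_J^{-1}]=(1+c)\cos^2\omega.$$

Equation (10) implies $\tan^2\omega\le c<2/11$. Each of $\omega,\theta_x,\theta_y$ therefore has squared sine at most $2/13$ and is smaller than $\pi/6$. Put

$$q=1-\tfrac{13}4\sin^2\omega\ge\tfrac12,\qquad w_x=1-\tfrac{52}9\sin^2\theta_x\ge\tfrac19.$$

Since $1+c\ge\frac{13}2c$, we have

$$\mathrm{Tr}[\tau K_J^{-1}]-1=c-(1+c)\sin^2\omega\le cq^2.\tag{11}$$

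For $\varphi=\theta_x+\theta_y$, the triangle inequality gives $\mathrm A(\tau,\sigma_x)\le\omega+\varphi<\pi/2$. Moreover,

$$\cos^2(\omega+\varphi)=q\big(1-\tfrac{13}9\sin^2\varphi\big)+\big(\tfrac23\cos\omega\sin\varphi-\tfrac32\sin\omega\cos\varphi\big)^2.$$

Using $\sin^2\varphi\le2\sin^2\theta_x+2\sin^2\theta_y$, we find

$$\cos^2\!\mathrm A(\tau,\sigma_x)\ge q\,\frac{w_x+w_y}2\ge q\sqrt{w_xw_y}.$$

We insert this and Eq. (11) into Eq. (10) and cancel $q^2$, which leaves

$$c_{J,y}\ge\frac{w_y}n\sum_{x\in J}w_x\frac{1+c_{J\setminus x,x}}{h_x-c_{J\setminus x,x}}.\tag{12}$$

**Step 4: absorbing the losses.** Let $g_x=h_x/w_x$. From $h_x=H_x-(1+H_x)\sin^2\theta_x$ and $H_x<2/11$, it follows that

$$H_x-g_x=\frac{\sin^2\theta_x}{w_x}\Big(1-\frac{43}9H_x\Big)\ge\frac{13}{99}\sin^2\theta_x.$$

In particular, $g_x\le H_x<2/11$. For $0\le b<g_x$, we thus have

$$(1-w_x)\,b\,(g_x-b)\le(1-w_x)\frac{g_x^2}4\le\frac{52}{1089}\sin^2\theta_x\le(H_x-g_x)(1+w_xb).$$

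Adding $(g_x-b)(1+w_xb)$ to both sides gives $(g_x-b)(1+b)\le(H_x-b)(1+w_xb)$. Equivalently,

$$w_x\frac{1+w_xb}{h_x-w_xb}\ge\frac{1+b}{H_x-b}.\tag{13}$$

We now show by induction on $|J|$ that $b_J$ in Eq. (4) is well defined and that $c_{J,y}\ge w_yb_J$ for all $y\notin J$. This is clear for $J=\emptyset$. For $x\in J$, the induction hypothesis gives $w_xb_{J\setminus x}\le c_{J\setminus x,x}<h_x$. Hence $b_{J\setminus x}<g_x\le H_x$, and the denominators defining $b_J$ are positive.

Each summand in Eq. (12) increases with $c_{J\setminus x,x}$, so we may replace this quantity by $w_xb_{J\setminus x}$. Equation (13) then gives $c_{J,y}\ge w_yb_J$. All denominators in Eq. (4) are therefore positive, which yields the contradiction announced in Step 1. ∎

## C Lower bound in Theorem 4

Here, we show that the ratio in Theorem 4 tends to one. Guessing all outcomes gives $\chi\ge1/n$, and performing one randomly chosen measurement gives $\chi\ge1/m$. This settles sequences with $m/n\to\infty$ or $m/n\to0$. By passing to subsequences, it remains to treat $m,n\to\infty$ with $m/n$ converging to a positive constant.

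**Step 1: a linear bound.** Take any witness and $x\in J$, with $\alpha$, $C$, and $\Theta$ as in Eq. (9). Put

$$B=K_J^{1/2},\qquad\xi=K_{J\setminus x}^{1/2},\qquad\Delta=\mathrm{Tr}K_{J\setminus x}-\mathrm{Tr}K_J.$$

We claim that for every $k>0$,

$$\Phi_{J,x}(B)\ge(1+k)^2v_x-k^2\,\mathrm{Tr}K_{J\setminus x}-\frac{(1+k)^2}{\sqrt k}\,(nv_x\Delta^3)^{1/4}.\tag{14}$$

Let $t=\sqrt{k(1+k)}$. For any block row $W=(W_a)_a$, completing the square twice gives

$$\begin{aligned}\Phi_{J,x}(B)&\ge2\,\mathrm{Re}\,\mathrm{Tr}[W^\dagger B\alpha]-\|\xi W\|_2^2+\sum_a\|Y_{a|x}^{1/2}W_a\|_2^2\\&\ge2\,\mathrm{Re}\,\mathrm{Tr}[W^\dagger(B\alpha+t\alpha\Theta)]-\|\xi W\|_2^2-t^2v_x.\end{aligned}\tag{15}$$

We choose

$$W=(1+k)^2\int_0^\infty e^{-u\xi}\,C\,\Theta\,e^{-ut\Theta}\,du,$$

which solves $\xi W+tW\Theta=(1+k)^2C\Theta$. By Eq. (9),

$$\mathrm{Tr}[W^\dagger(\xi\alpha+t\alpha\Theta)]=(1+k)^2v_x.\tag{16}$$

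In eigenbases of $\xi$ and $\Theta$, with eigenvalues $\xi_i$ and $\vartheta_j$, the entries of $\xi W$ are $(1+k)^2C_{ij}\xi_i\vartheta_j/(\xi_i+t\vartheta_j)$. They vanish for $\vartheta_j=0$. For $\vartheta_j>0$, Hölder's inequality gives

$$\big((1+k)\vartheta_j^2+k^2\xi_i^2\big)\Big(\frac1{\vartheta_j}+\frac t{\xi_i}\Big)^2\ge\big((1+k)^{1/3}+(kt)^{2/3}\big)^3=(1+k)^4.$$

Since $C$ is a contraction, it follows that

$$\|\xi W\|_2^2\le(1+k)v_x+k^2\,\mathrm{Tr}K_{J\setminus x}.\tag{17}$$

It remains to bound the error caused by $\delta=\xi-B$. Lemma 3 and the operator monotonicity of the square root give $0\le\delta\le\xi$. Hence $\delta\xi^{-1}\delta\le\delta$ and

$$\mathrm{Tr}[\xi\delta\xi^{-1}\delta]\le\mathrm{Tr}[\xi\delta]\le\mathrm{Tr}\,\xi^2-\mathrm{Tr}B^2=\Delta.$$

Lemma 3 also gives $\|\alpha\|_2^2\le n\Delta$ and $\|\xi^{-1}Y_{a|x}^{1/2}\|_\infty\le1$. Therefore,

$$\mathrm{Tr}[\alpha^\dagger\xi^{-1}\alpha\Theta]\le\|\alpha\|_2\,\|\xi^{-1}\alpha\Theta\|_2\le\sqrt{n\Delta v_x}.$$

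Applying the Cauchy–Schwarz inequality to the trace and then to the integral, we obtain

$$\begin{aligned}\frac{2\,|\mathrm{Tr}[W^\dagger\delta\alpha]|}{(1+k)^2}&\le2\int_0^\infty\|e^{-u\xi}\delta\xi^{1/2}\|_2\,\|\xi^{-1/2}\alpha\Theta e^{-ut\Theta}\|_2\,du\\&\le t^{-1/2}\,\mathrm{Tr}[\xi\delta\xi^{-1}\delta]^{1/2}\,\mathrm{Tr}[\alpha^\dagger\xi^{-1}\alpha\Theta]^{1/2}\\&\le k^{-1/2}(nv_x\Delta^3)^{1/4}.\end{aligned}$$

Together with Eqs. (15)–(17), this proves Eq. (14).

**Step 2: averaging over subsets.** Normalize the witness so that $\sum_xv_x=m$. By Lemma 1, we need to show $\mathrm{Tr}L\ge(1+\sqrt{m/n})^2-o(1)$ uniformly over witnesses. We may assume $\mathrm{Tr}L\le(1+\sqrt{m/n})^2$, which is bounded.

Let $r_j$ be the mean of $\mathrm{Tr}K_J$ over all $J$ of size $j$. These numbers are positive and decrease from $r_0=\mathrm{Tr}L$. Hence some $j>m-\lceil\sqrt m\rceil$ satisfies

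$$\bar\Delta:=r_{j-1}-r_j\le\mathrm{Tr}L/\sqrt m.$$

For $B=K_J^{1/2}$, Eq. (6) reads $\mathrm{Tr}L\ge\mathrm{Tr}K_J+\frac1n\sum_{x\in J}\Phi_{J,x}(B)$. We insert Eq. (14) with $k=\sqrt{n/j}$ and average over all $J$ of size $j$. For $x$ uniform in $J$, the mean of $v_x$ is one and the mean of $\Delta$ is $\bar\Delta$. By Hölder's inequality, the mean of $(v_x\Delta^3)^{1/4}$ is at most $\bar\Delta^{3/4}$. It follows that

$$\mathrm{Tr}L\ge\big(1+\sqrt{j/n}\big)^2\big[1-(j\bar\Delta^3)^{1/4}\big]-\bar\Delta.$$

Since $j/m\to1$ and both $\bar\Delta$ and $j\bar\Delta^3$ are $O(m^{-1/2})$, the claim follows. ∎
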